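\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\fm{\mathfrak{m}}
\def\oS{\mathfrak{o}_S}
\def\bt{\mathbf{t}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Multiplicative dependence via B\"ottcher coordinates]{Multiplicative dependence between polynomial orbits via B\"ottcher coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37F10, 37P15, 11D41}

\begin{abstract}
We give a short proof of Young's classification of the pairs $f,g\in\C[X]$ whose orbits can contain infinitely many multiplicatively dependent pairs. The original argument reduces this to the orbit intersection theorem of Ghioca, Tucker and Zieve. Ours does not use that theorem, and proves it along the way. The only Diophantine inputs are the theorems of Siegel and of Schinzel and Tijdeman, and no polynomial decomposition theory is needed.
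\end{abstract}

\maketitle

\section{Introduction}

For $f\in\C[X]$, write $f^n$ for the $n$-th iterate of $f$ (as opposed to the power $f(X)^n$), and $\cO_f(x)=\{f^n(x):n\ge0\}$ for the orbit of a point $x\in\C$. One expects orbits of unrelated polynomials to have little in common. The model result of this kind is due to Ghioca, Tucker and Zieve \cite{GTZ1,GTZ2}.

\begin{theorem}\label{thm:GTZ}
Two complex polynomials of degree at least $2$ have a common iterate as soon as an orbit of one meets an orbit of the other in an infinite set.
\end{theorem}

Young \cite[Theorem~1.3]{Y} replaced equality of points by multiplicative dependence. A pair $(z,w)\in(\C^\times)^2$ is \emph{multiplicatively dependent of rank $1$} if neither entry is a root of unity and $z^m=w^n$ for some non-zero integers $m,n$. For $\alpha\in\C^\times$, put $f_\alpha(X)=\alpha f(X/\alpha)$.

\begin{theorem}\label{thm:main}
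Let $f,g\in\C[X]$ have degree at least $2$, with neither of the form $aX^d$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some $x,y\in\C$, infinitely many pairs in $\cO_f(x)\times\cO_g(y)$ are multiplicatively dependent of rank $1$.
\item[(b)] There are coprime integers $k,\ell\ge1$, integers $s,t\ge0$ and $i,j\in\{1,2\}$, with $i=1$ unless $\ell=2$ and $j=1$ unless $k=2$, polynomials $\tilde f,\tilde g\in\C[X]$ and a root of unity $\xi$, such that
$$
f^i(X)=X^s\tilde f(X)^\ell,\qquad g^j(X)=X^t\tilde g(X)^k,
$$
and $\hat f$ and $\hat g_\xi$ have a common iterate, where $\hat f(X)=X^s\tilde f(X^\ell)$ and $\hat g(X)=X^t\tilde g(X^k)$.
\end{enumerate}
\end{theorem}

The argument in \cite{Y} first bounds the exponents in the relations. It then finds the shapes of $f$ and $g$ by a case analysis of LeVeque's condition for their iterates, and finally applies Theorem~\ref{thm:GTZ}. The proof of that theorem in \cite{GTZ2} rests on the Bilu--Tichy classification \cite{BT} and on the decomposition theory of Zieve and M\"uller \cite{ZM}. Pakovich \cite{P} has recently extended Theorem~\ref{thm:GTZ} to rational functions. He uses Faltings' theorem, his earlier work on curves $A^m(X)=U(Y)$ of low genus, and the rigidity of maps with the same periodic points. In both proofs, power maps and Chebyshev polynomials are treated separately.

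In this paper we keep Young's way of bounding the exponents, and then prove the following statement directly. Its case $k=\ell=1$ is Theorem~\ref{thm:GTZ}.

\begin{theorem}\label{thm:curve}
Let $f,g\in\C[X]$ have degree at least $2$, let $x,y\in\C$, and let $k,\ell\ge1$ be coprime. If $z^k=w^\ell$ for infinitely many $(z,w)\in\cO_f(x)\times\cO_g(y)$, then there are $a,b\ge1$ and $h\in\C[X]$ such that
$$
f^a(X^\ell)=h(X)^\ell,\qquad g^b(X^k)=h(X)^k.
$$
\end{theorem}

As in \cite{GTZ1,GTZ2}, we start by applying Siegel's theorem to the curves $f^a(X)^k=g^b(Y)^\ell$. In B\"ottcher coordinates the iterates become large powers, and logarithmic differentiation turns the exponents into constant factors. The outcome is that one fixed power series in three variables vanishes to very high order along rational curves of controlled degree. A dimension count shows that it must vanish identically on them, which relates the B\"ottcher coordinates of $f$ and $g$.

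This argument has no exceptional cases. In particular, it avoids one that is missed in the February 2024 version of \cite[Lemma~2.3]{Y}. Every iterate of $X(X+4)$ is $X(X+4)$ times a square, so none has the form $X^s\tilde f(X)^2$, and none satisfies LeVeque's condition with exponent $2$. This is one of the Chebyshev examples of Cahn, Jones and Spear \cite{CJS}.

In \S\ref{sec:prelim} we state the classical results that we use and prove two lemmas. The relation between B\"ottcher coordinates is obtained in \S\ref{sec:sep}, and Theorems~\ref{thm:curve} and~\ref{thm:main} are deduced in \S\ref{sec:orbits}. Throughout, $d=\deg f\ge2$ and $e=\deg g\ge2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Integral points and superelliptic equations}

We use Siegel's theorem over finitely generated rings \cite[Chapter~8, Theorems~2.4 and~5.1]{L}, in the following form (see also \cite[\S2]{GTZ2}).

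\begin{theorem}[Siegel, Lang]\label{thm:Siegel}
Let $R\subset\C$ be a finitely generated ring. If a non-zero $\Phi\in\C[X,Y]$ has infinitely many zeros in $R^2$, then $\Phi(P,Q)=0$ for some $P,Q\in\C[T,T^{-1}]$, not both constant.
\end{theorem}

\begin{corollary}\label{cor:units}
With $R$ as above, if $F\in\C[X]$ has two distinct roots $\alpha,\beta$, then $F(z)\in R^\times$ for only finitely many $z\in R$.
\end{corollary}

\begin{proof}
Otherwise $F(P)Q=1$ with $P$ non-constant. Then $P-\alpha$ and $P-\beta$ both have the form $cT^n$ with $n\ne0$, so they cannot differ by a non-zero constant.
\end{proof}

We also need the theorem of Schinzel and Tijdeman \cite{ST} over number fields; see \cite[Theorem~2.2]{BBGMOS}.

\begin{theorem}[Schinzel, Tijdeman]\label{thm:ST}
Let $\oS$ be a ring of $S$-integers in a number field, and let $F\in\oS[X]$ have at least two distinct roots. There is a bound on the exponents $m$ for which $F(z)=\varepsilon v^m$ has a solution with $\varepsilon\in\oS^\times$, $z,v\in\oS$ and $v\notin\oS^\times\cup\{0\}$.
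\end{theorem}

\subsection{B\"ottcher coordinates}\label{subsec:Bottcher}

Let $K$ be a subfield of $\C$, and let $f\in K[X]$ have leading coefficient $\alpha^{d-1}$ with $\alpha\in K$. The \emph{B\"ottcher coordinate}
$$
\phi_f(X)=\alpha X\prod_{n\ge0}\left(\frac{f^{n+1}(X)}{\alpha^{d-1}f^n(X)^d}\right)^{1/d^{n+1}}\in\alpha X+K[[1/X]]
$$
is invertible under composition and satisfies
\begin{equation}\label{eq:Bottcher}
\phi_f(f^a(X))=\phi_f(X)^{d^a}\qquad(a\ge0).
\end{equation}
For any absolute value on $K$, archimedean or not, this series converges in the completion of $K$ when $|X|$ is large; see \cite[Chapter~2]{FG}. Algebraic relations between such series have been studied by Nguyen \cite{N} and Xie \cite{X}.

\subsection{Bounds on orders of vanishing}

Write $\ord$ for the order of vanishing at $T=0$. The degree of a rational function in $\C(T)$ is its number of poles on $\mathbb{P}^1$, counted with multiplicity. A rational function whose order exceeds its degree is therefore zero. The next lemma extends this remark to power series. Its proof is the auxiliary polynomial argument familiar from algebraicity criteria, as in \cite{B}.

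\begin{lemma}\label{lem:order}
Given $F\in\C[[X_1,\ldots,X_r]]$ and an integer $C\ge1$, there is a constant $C'$ with the following property. If $p\ge1$, and every entry of $\gamma\in\C(T)^r$ has order at least $p$ and degree at most $Cp$, then either $F(\gamma)=0$ or $\ord F(\gamma)\le C'p$.
\end{lemma}

\begin{proof}
If not, there are such pairs $(p_n,\gamma_n)$ with $F(\gamma_n)\ne0$ and $\ord F(\gamma_n)/p_n\to\infty$. In particular, $F$ lies in the maximal ideal $\fm$ of $\Lambda=\C[[X_1,\ldots,X_r]]$. Consider the proper ideals
$$
I=\{G\in\Lambda: G(\gamma_n)=0\text{ for all large }n\},\qquad J=I\cap\C[X_1,\ldots,X_r],
$$
and let $\delta$ be the Krull dimension of $\C[X_1,\ldots,X_r]/J$. Modulo $J$, the polynomials of degree at most $N$ span a vector space of dimension at least $\binom{N+\delta}{\delta}$.

Since completion preserves the dimension of a Noetherian local ring, $\Lambda/I$ has Krull dimension at most $\delta$. As $F(\gamma_n)\neq0$ for all $n$, the series $F$ is not a zero divisor modulo $I$, so $\Lambda/(I,F)$ has Krull dimension at most $\delta-1$. By the Hilbert--Samuel theorem,
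$$
\dim_\C\Lambda/(I,F,\fm^{rCN+1})=O(N^{\delta-1}).
$$
(For these three facts see \cite[11.19, 11.18, 11.14]{AM}.)

Hence, for some $N$, there is a polynomial $G\notin J$ of degree at most $N$ which lies in $(I,F,\fm^{rCN+1})$. For all large $n$, the rational function $G(\gamma_n)$ has order at least $(rCN+1)p_n$ and degree at most $rCNp_n$, so it is zero. Thus $G\in J$, a contradiction.
\end{proof}

\subsection{Multiplicities of roots of iterates}

The bounds on $i$ and $j$ in Theorem~\ref{thm:main} come from a count of critical points, of the kind used in \cite{CJS,Y}.

\begin{lemma}\label{lem:shape}
Let $f\in\C[X]$ and $a,\ell\ge1$. If $f^a(X^\ell)$ is an $\ell$-th power in $\C[X]$, then $f^i(X)=X^s\tilde f(X)^\ell$ for some $s\ge0$ and $\tilde f\in\C[X]$, where either $i=1$ or $i=\ell=2$.
\end{lemma}

\begin{proof}
Let $E_n$ be the set of roots of $f^n$ whose multiplicity is not divisible by $\ell$. Then $f^n$ has the stated form exactly when $E_n\subseteq\{0\}$, and this holds for $n=a$ by hypothesis. Writing $f^{a+n}=f^a\circ f^n$, we get $E_{a+n}\subseteq E_n$, so $E=\bigcup_{n\ge0}E_n$ is finite. We may assume that $E_1$ contains some $\beta\ne0$. Then $\ell\ge2$ and $E\supseteq\{0,\beta\}$.

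Every simple root of $\Pi=\prod_{z\in E}(f-z)$ lies in $E$, so the multiple roots have total multiplicity at least $|E|(d-1)\ge2(d-1)$. This total is also at most $2\deg f'=2(d-1)$, since a root of multiplicity $m\ge2$ is a root of $f'$ of multiplicity $m-1\ge m/2$. So equality holds throughout: $E=\{0,\beta\}$, both points are simple roots of $\Pi$, and all other roots of $\Pi$ are double.

If $f(0)=0$, then $\beta$ would be a simple root of $f^a$. Hence $f(0)=\beta$, so $f^2(\beta)\ne0$ and $E_2\subseteq\{0\}$. Finally, $f$ has a root besides its simple root $\beta$. This root lies outside $E$ and is double, so $\ell=2$.
\end{proof}

\section{Equations with separated variables}\label{sec:sep}

Let $k,\ell\ge1$ be coprime, say $mk+n\ell=1$. Every solution of $z^k=w^\ell$ in a field is $(u^\ell,u^k)$ for a unique $u$ in that field, namely $u=z^nw^m$ if $z\neq0$.

\begin{prop}\label{prop:identity}
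Let $f,g\in\C[X]$. Suppose that for all $a,b\ge0$, the equation $f^a(X)^k=g^b(Y)^\ell$ has infinitely many solutions in a finitely generated subring of $\C$. Then, for some $c\in\C^\times$,
\begin{equation}\label{eq:identity}
\phi_f(X^\ell)^k=c\,\phi_g(X^k)^\ell.
\end{equation}
\end{prop}

\begin{proof}
Define $A,B\in1+X\C[[X]]$ by
$$
A(1/X)=\frac{X\phi_f'(X)}{\phi_f(X)},\qquad B(1/X)=\frac{X\phi_g'(X)}{\phi_g(X)},
$$
and let $C'\ge1$ be the constant of Lemma~\ref{lem:order} for
$$
F=(1+X_3)\frac{A(X_1)}{B(X_2)}-1,\qquad C=8e.
$$
Choose $a$ with $d^a>C'\ell$, and then $b\geq0$ such that $\lambda=kd^a/(\ell e^b)$ lies in $[1,e)$.

By Theorem~\ref{thm:Siegel}, there are non-constant $P,Q\in\C[T,T^{-1}]$ and $U\in\C(T)$ with
$$
f^a(P)=U^\ell,\qquad g^b(Q)=U^k.
$$
Replacing $T$ by $1/T$ if necessary, we may assume that $p=\ord(1/P)$ is at least $\frac12\deg P$. Comparing poles gives
$$
\ord(1/U)=d^ap/\ell>C'p,\qquad \ord(1/Q)=\lambda p\ge p,\qquad \deg Q=\lambda\deg P\le2ep.
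$$

By \eqref{eq:Bottcher}, we have $\phi_f(U^\ell)=\phi_f(P)^{d^a}$ and $\phi_g(U^k)=\phi_g(Q)^{e^b}$ in $\C((T))$. Take the logarithmic derivative of each equation with respect to $T$, and divide the first result by the second. The factor $U'/U$ cancels, leaving
\begin{equation}\label{eq:key}
\frac{A(U^{-\ell})}{B(U^{-k})}=V\,\frac{A(1/P)}{B(1/Q)},\qquad\text{where}\quad V=\lambda\,\frac{P'/P}{Q'/Q}.
\end{equation}
Here $\deg V\le2\deg P+2\deg Q\le8ep$, and \eqref{eq:key} shows that $\ord(V-1)\ge p$. So Lemma~\ref{lem:order} applies to $\gamma=(1/P,1/Q,V-1)$. But
$$
F(\gamma)=\frac{A(U^{-\ell})}{B(U^{-k})}-1
$$
has order at least $\ord(1/U)>C'p$, and therefore vanishes. Thus $A(X^\ell)=B(X^k)$. This says that $\phi_f(X^\ell)^k$ and $\phi_g(X^k)^\ell$ have the same logarithmic derivative.
\end{proof}

\section{Multiplicative dependence in orbits}\label{sec:orbits}

\subsection{Specialisation}

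The following lemma allows for transcendental coefficients and starting points. Both parts are known: (a) is a form of the discrete embeddability of finitely generated fields \cite{GHW}, and (b) is obtained with canonical heights in \cite[\S6]{GTZ1}. We prove them together without heights. For a ring homomorphism $\pi$, let $f^\pi$ be the result of applying $\pi$ to the coefficients of $f$.

\begin{lemma}\label{lem:spec}
Let $R\subset\C$ be a finitely generated ring with fraction field $K$. Let $f\in R[X]$ have leading coefficient in $R^\times$, and let $x\in R$ have infinite orbit. Then
\begin{enumerate}
\item[(a)] $\cO_f(x)$ is unbounded for some absolute value on $K$;
\item[(b)] $\pi(\cO_f(x))$ is infinite for some homomorphism $\pi:R\to\overline\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Noether normalisation, $R\otimes\Q$ is finite over a polynomial ring $\Q[\bt]=\Q[t_1,\ldots,t_r]$, and so $R$ is integral over $\Z[1/N][\bt]$ for some $N$. The minimal polynomials $M_z$ over $\Q(\bt)$ of the elements $z\in R$ thus have coefficients in $\Z[1/N][\bt]$, and they have bounded degree. Let $\cC$ be the set of all coefficients of the $M_z$ with $z\in\cO_f(x)$. This set is infinite. We show that it would be finite if (a) or (b) failed.

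If (a) fails, then $\cC$ is bounded for every absolute value on $\Q(\bt)$, since each has finitely many extensions to $K$. The absolute value $2^{\deg}$ bounds the degrees of the members of $\cC$. The Gauss norms at the primes dividing $N$ bound their denominators. Evaluation at the points of $\C^r$ with algebraically independent coordinates, which are dense, then bounds their coefficients. So $\cC$ is finite.

Suppose that (b) fails, and let $\tau\in\Q^r$. The roots of $M_z$ at $\bt=\tau$ are the numbers $\pi(z)$, where $\pi:R\otimes\Q\to\overline\Q$ runs over the finitely many extensions of $\bt\mapsto\tau$. Hence the members of $\cC$ take only finitely many values at $\tau$. It also follows that the coefficients of $f^\pi$, and the inverse of the leading one, grow at most polynomially in $\|\tau\|$. So there is a constant $C$ such that $|f^\pi(u)|\ge2|u|$ whenever $|u|>(2+\|\tau\|)^C$, and the finite orbit $\pi(\cO_f(x))$ contains no such $u$. The members of $\cC$ therefore obey a common polynomial growth bound on $\Q^r$, which bounds their degrees. They are then determined by their values at finitely many points $\tau$, so again $\cC$ is finite.
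\end{proof}

\subsection{Proof of Theorem~\ref{thm:curve}}

Let $R$ be the ring generated by $x$, $y$, the coefficients of $f$ and $g$, and the leading coefficients of $\phi_f$ and $\phi_g$ together with their inverses. Let $K$ be its fraction field, and let $\Sigma$ be the given infinite set of pairs. Either entry of a pair in $\Sigma$ determines the other up to finitely many choices. Hence both orbits are infinite, and for any $a,b$, all but finitely many pairs of $\Sigma$ lie in $f^a(\cO_f(x))\times g^b(\cO_g(y))$. Proposition~\ref{prop:identity} now gives \eqref{eq:identity}, with $c\in K^\times$.

Fix an absolute value as in Lemma~\ref{lem:spec}(a), so that $|f^n(x)|\to\infty$. The pairs in $\Sigma$ have the form $(u^\ell,u^k)$ with $u\in K$ and $|u|\to\infty$. Replace $(x,y)$ by such a pair with $|u|$ large, which removes only finitely many pairs from $\Sigma$. Then $\phi_f$ and $\phi_g$ converge on the respective orbits to elements of absolute value greater than $1$, and we may evaluate \eqref{eq:Bottcher} and \eqref{eq:identity} at all the points involved. Putting $\theta=\phi_g(y)^\ell$, we get $\phi_f(x)^k=c\theta$, and
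\begin{equation}\label{eq:theta}
(c\theta)^{d^a}=c\,\theta^{e^b}\qquad\text{whenever }(f^a(x),g^b(y))\in\Sigma.
\end{equation}
Thus $e^b=\mu d^a+1-\mu$, where $\mu=\log|c\theta|/\log|\theta|>0$. So the polynomial $X(\mu X+1-\mu)$ takes values in $\Z[1/(de)]^\times$ at infinitely many integers $d^a$, and Corollary~\ref{cor:units} forces $\mu=1$.

Fix $a,b\ge1$ as in \eqref{eq:theta}. Then $d^a=e^b$, and hence $c^{d^a}=c$. Choose $h\in\C((1/X))$ with $h(X)^\ell=f^a(X^\ell)$. By \eqref{eq:Bottcher} and \eqref{eq:identity},
$$
c\,\phi_g(h(X)^k)^\ell=\phi_f(f^a(X^\ell))^k=\bigl(c\,\phi_g(X^k)^\ell\bigr)^{d^a}=c\,\phi_g(g^b(X^k))^\ell.
$$
So $\phi_g(h(X)^k)/\phi_g(g^b(X^k))$ is an $\ell$-th root of unity, equal to the ratio of the leading coefficients of $h(X)^k$ and $g^b(X^k)$. As $\gcd(k,\ell)=1$, one of the $\ell$ choices of $h$ makes this ratio $1$. Since $\phi_g$ is invertible, $h(X)^k=g^b(X^k)$ for that choice. Two coprime powers of $h(X)$ are now polynomials, so $h$ is a rational function, and hence a polynomial. \qed

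\subsection{Proof of Theorem~\ref{thm:main}}

The formulae in (b) for $f^i$, $g^j$, $\hat f$ and $\hat g$ give the semiconjugacies
\begin{equation}\label{eq:semi}
f^{in}(X^\ell)=\hat f^n(X)^\ell,\qquad g^{jn}(X^k)=\hat g^n(X)^k\qquad(n\ge0).
\end{equation}
That (b) implies (a) follows as in \cite{Y}. Let $h$ be a common iterate of $\hat f$ and $\hat g_\xi$, and choose $u$ so large that $u_n=h^n(u)$ satisfies $1<|u_n|\to\infty$. The pairs $(u_n^\ell,(u_n/\xi)^k)$ are multiplicatively dependent of rank $1$, and by \eqref{eq:semi} they lie in $\cO_f(u^\ell)\times\cO_g((u/\xi)^k)$.

Now assume (a). Note that $f^2$ has at least two distinct roots. This is clear if $f$ does. Otherwise $f$ is a constant multiple of $(X-\beta)^d$ with $\beta\ne0$, and $f-\beta$ has $d$ distinct roots. By Corollary~\ref{cor:units}, an orbit of $f$ therefore contains only finitely many units of any finitely generated ring. The same holds for every non-monomial of degree at least $2$.

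Let $R$ be generated by $x$, $y$, the non-zero coefficients of $f$ and $g$, and the inverses of these coefficients, and let $K$ be its fraction field. Each of the given pairs satisfies
\begin{equation}\label{eq:relation}
z^k=\zeta w^\ell
\end{equation}
for some coprime $k>0$ and $\ell\ne0$, and one of the finitely many roots of unity $\zeta\in K$. Since $w$ is a unit of $R[1/z]$, each $z$ occurs in only finitely many pairs, and likewise each $w$. So both orbits are infinite, and we are free to discard finitely many values of $z$ or $w$. After discarding those $z$ which lie in $R^\times$, we have $\ell>0$.

We next bound $\ell$. Take $\pi$ as in Lemma~\ref{lem:spec}(b), and a ring of $S$-integers $\oS\supseteq\pi(R)$. The polynomial $f^\pi$ has degree $d$ and is not a monomial. Its orbit $\pi(\cO_f(x))$ is infinite, so $\pi$ is injective on $\cO_f(x)$. Discarding finitely many $z$, we may thus assume that $\pi(z)$ is a value of $(f^\pi)^2$ on $\oS$, and that $\pi(z)\notin\oS^\times\cup\{0\}$. Write $mk+n\ell=1$. By \eqref{eq:relation}, $\pi(z)$ is a root of unity times $v^\ell$, where $v=\pi(z)^n\pi(w)^m$. Then $v$ is a non-zero non-unit of $\oS$, so Theorem~\ref{thm:ST} bounds $\ell$. By symmetry $k$ is bounded too. Hence infinitely many pairs satisfy \eqref{eq:relation} with the same $k$, $\ell$ and $\zeta$.

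Choose $\eta$ with $\eta^\ell=\zeta$. Then $z^k=(\eta w)^\ell$ and $\eta w\in\cO_{g_\eta}(\eta y)$, so Theorem~\ref{thm:curve} gives $a,b\ge1$ and $h\in\C[X]$ with
$$
f^a(X^\ell)=h(X)^\ell,\qquad g^b(X^k/\eta)=h(X)^k/\eta.
$$
Replacing $h$ by its second iterate, we may assume that $a$ and $b$ are even. Lemma~\ref{lem:shape}, applied to $(f,\ell)$ and $(g,k)$, provides $i,j,s,t,\tilde f,\tilde g$ as in (b).

It remains to find $\xi$. Put $F=\hat f^{a/i}$ and $G=\hat g^{b/j}$. If $\delta^k=1/\eta$, then $G(\delta X)^k=h(X)^k/\eta$ by \eqref{eq:semi}. Thus $G(\delta X)=\sigma(\delta)h(X)$ for some self-map $\sigma$ of the finite set of $k$-th roots of $1/\eta$, and by induction
$$
G^N(\delta X)=\sigma^N(\delta)h^N(X)\qquad(N\ge1).
$$
Taking for $\delta$ a periodic point of $\sigma$, we get $G^N=h_\delta^N$ for every multiple $N$ of its period. In the same way, $F^N=h_\epsilon^N$ for some $\ell$-th root of unity $\epsilon$ and all sufficiently divisible $N$. Therefore $F^N=G_\xi^N$ for some $N\ge1$, where $\xi=\epsilon/\delta$ is a root of unity. This is a common iterate of $\hat f$ and $\hat g_\xi$. \qed

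\end{document}
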